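\documentclass[10pt,reqno]{amsart}
\usepackage[british]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{hypothesis}{Hypothesis}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\sV}{\mathsf V}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\one}{\mathbf 1}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\mass}[1]{[\![#1]\!]}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\tabs}{t_{\mathrm{abs}}}
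\newcommand{\err}{O(\sqrt D)}
\newcommand{\hyp}[1]{\textup{\textbf{(H\ref{#1})}}}

\begin{document}

\title{Necessary and Sufficient Control Conditions in Linear Kinetic Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study linear kinetic equations whose collision operator is multiplied by a spatial weight $\sigma$ that may vanish. For general potentials, collision operators and boundary conditions, we prove that the $L^2$ relaxation time is comparable to the $L^2$ absorption time of the evolution killed on a fixed piece of the thermalising region. The constants only depend on the coefficients on that piece. On the torus and in the whole space, for potentials with bounded Hessian, we then give geometric criteria. For bounded collision operators and measurable $\sigma$, a spectral gap is equivalent to the Poincar\'e inequality together with the geometric control condition. For the Fokker--Planck operator with $\sqrt\sigma$ Lipschitz, the latter condition is replaced by a second-order one: thin tubes of radius $\rho$ around trajectories must carry a thermalisation of order $\rho^2$. Sufficiency here uses an assumption at infinity, which is void on the torus and cannot be dropped in general. In particular, quadratic vanishing of $\sigma$ is critical. All estimates are constructive.
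\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Summary}

When collisions act only on part of the domain, relaxation to equilibrium depends on how the transport carries particles to that part. Dietert, H\'erau, Hutridurga and Mouhot \cite{DHHM} proved exponential relaxation under a set of sufficient conditions of this kind. We replace them by conditions that are also necessary.

Theorem~\ref{th:main} works in the abstract setting of \cite{DHHM}, for Markov evolutions. It determines the relaxation time up to a constant factor, and it needs no compatibility condition on the boundary or collision operators. Theorems~\ref{th:bounded} and~\ref{th:FP} treat domains without boundary, and characterise the existence of a spectral gap in terms of $\sigma$, the potential and its Hamiltonian trajectories. Theorem~\ref{th:FP} describes exactly how far hypoellipticity can compensate for a failure of geometric control, for the class of coefficients considered there.

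\subsection{The problem at hand}

The equation is
\begin{equation}\label{eq:f}
\partial_t f+\cT f=\sigma(x)\cL f \quad\text{in }\Omega\times\sV,
\qquad \cT:=v\cdot\nabla_x-\nabla\phi(x)\cdot\nabla_v ,
\end{equation}
where $\cL$ acts on $v$ only. If $\Omega$ has a boundary, particles are re-emitted there by a non-negative kernel that preserves the mass and the equilibrium $f_\infty=\ee^{-\phi(x)}M(v)$. We work with $h=f/f_\infty$ and $Lg:=M^{-1}\cL(Mg)$, so that
\begin{equation}\label{eq:h}
\partial_t h+\cT h=\sigma Lh .
\end{equation}
Let $\mathrm dm=f_\infty\dd x\dd v$, $\avg h=\int h\dd m$ and $\Pi h=\int hM\dd v$. We write $\|\cdot\|$ for the norm of $L^2(m)$ and $S_t$ for the semigroup of \eqref{eq:h}. The \emph{relaxation time} is
\[
\trel:=\inf\big\{t\ge0:\ \|S_th-\avg h\|\le\tfrac12\|h-\avg h\|\ \text{ for all }h\in L^2(m)\big\}.
\]
By the semigroup property, $\|S_th-\avg h\|\le 2^{1-t/\trel}\|h-\avg h\|$. Exponential relaxation (a spectral gap) is therefore the same as $\trel<\infty$.

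\subsection{Previous results and contribution}

For the linear Boltzmann equation on the torus without force, Bernard and Salvarani \cite{BS} showed that exponential relaxation is equivalent to a geometric control condition. Han-Kwan and L\'eautaud \cite{HKL} extended this to potentials, to specular reflection in bounded domains and to compact manifolds, for continuous collision kernels. These proofs are not constructive. Evans and Moyano \cite{EM} obtained rates on the torus through Doeblin's theorem, and Bernou \cite{Ber} obtained rates in weighted $L^1$ spaces for non-isothermal walls.

The closest work is \cite{DHHM}. Its main theorem assumes the decay in $L^\infty$ of a dual problem with absorption on a connected control set. It also assumes a weighted Poincar\'e inequality on that set, and compatibility inequalities for the boundary and collision operators. The conclusion is a lower bound on the rate. Following \cite{Die}, that paper also gives a one-dimensional Fokker--Planck example which has a spectral gap although $\sigma$ vanishes quadratically on a trajectory, and it suggests that this order is critical. We know of no earlier necessary and sufficient geometric condition for the Fokker--Planck operator, nor for a confining potential in the whole space.

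From \cite{DHHM} we take the use of a killed evolution, and the idea of testing the square of the solution against weights transported by the flow. Lemma~\ref{lem:local} is the moment argument of \cite{AAMN,DHHM}. Theorem~\ref{th:main} is analogous to the comparisons between mixing and hitting times of reversible Markov chains \cite{Ald,PS}. A different two-sided description of $\trel$, by a singular value of the generator of two independent copies of the process, is due to Eberle and L\"orler \cite{EL26}. The new steps here are a level-set argument showing that the local equilibrium cannot drift in time (Section~\ref{ss:drift}), and an estimate of the mass carried by nearly trapped trajectories (Sections~\ref{s:geom} and~\ref{ss:trapped}).

\subsection{Setting and concrete examples}

In the following examples $\sV=\R^d$, $M$ is the standard Gaussian and $L=\Delta_v-v\cdot\nabla_v$ is the Fokker--Planck operator. The claims are proved in Section~\ref{s:appl}.

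\begin{example}[Periodic confinement]\label{ex:torus}
Let $\Omega=\T^d$, $\phi$ be constant and $0\le\sigma\in C^2$. There is a spectral gap if and only if $\sigma$ and $\nabla^2\sigma$ have no common zero.
\end{example}

\begin{example}[Critical degeneracy]\label{ex:crit}
Let $\Omega=\R$, $\phi'(x)=x$ and $\sigma=\min(1,|x|^p)$ with $p\ge2$. There is a spectral gap if and only if $p=2$. The case $p=2$ is the example of \cite{DHHM} mentioned above.
\end{example}

\begin{example}[Thermalisation fading at infinity]\label{ex:inf}
Let $\Omega=\R^d$ with $d\ge2$, $\nabla\phi(x)=x$ and $\sigma=(1+|x|^2)^{-p/2}$ with $p\ge0$. There is a spectral gap if and only if $p\le2$.
\end{example}

\subsection{Abstract assumptions}

\begin{hypothesis}[Geometry and equilibrium]\label{h:geo}
The set $\Omega$ is $\T^d$ or is open in $\R^d$, and $\sV=-\sV$ spans $\R^d$. The weight $\sigma\ge0$ is bounded and measurable, and $\phi\in C^2(\Omega)$. Both $\ee^{-\phi}$ and $M>0$ are probability densities, and $\cT f_\infty=0$.
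\end{hypothesis}

\begin{hypothesis}[Microscopic coercivity]\label{h:mic}
The operator $L$ on $L^2(M)$ satisfies $L1=0$ and $\Pi L=0$, and the domain of $L^*$ contains $C_c^\infty(\sV)$. There are $\lambda_1>0$ and $1\le w\in L^1(M)$ such that
$-\int gLg\,M\dd v\ge\lambda_1\int w|g-\Pi g|^2M\dd v$ on the domain of $L$.
\end{hypothesis}

\begin{hypothesis}[Markov semigroup]\label{h:sg}
The semigroup $S_t$ is strongly continuous on $L^2(m)$, positive, fixes $1$ and preserves $\avg\cdot$. The function $h_t=S_th_0$ solves \eqref{eq:h} weakly in the interior, and
\begin{equation}\label{eq:energy}
\|h_0\|^2-\|h_t\|^2\ge2\lambda_1\int_0^t\!\!\int\sigma w|h-\Pi h|^2\dd m\dd s .
\end{equation}
\end{hypothesis}

\begin{remark}
This well-posedness assumption is the only place where the boundary enters. By Jensen's inequality, the boundary term omitted from \eqref{eq:energy} has the right sign for every non-negative kernel preserving the mass and $f_\infty$.
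\end{remark}

\subsection{Main results}

For a measurable $q=q(x,v)\ge0$, let $S^q_t$ be the semigroup obtained by adding $-qh$ to the right-hand side of \eqref{eq:h}. If $q$ is unbounded, $S_t^q$ is the strong monotone limit of $S^{\min(q,n)}_t$, as in \cite{Voi}. We have $0\le S^q_t\le S^{q'}_t\le S_t$ when $q\ge q'\ge0$. The \emph{absorption time} is
\[
\tabs:=\inf\big\{t\ge0:\ \|S_t^q\|_{L^2(m)\to L^2(m)}\le\tfrac12\big\}.
\]

\begin{theorem}[Relaxation and absorption times are comparable]\label{th:main}
Assume \hyp{h:geo}--\hyp{h:sg}. Let $\Sigma\subset\Omega$ be a bounded connected Lipschitz domain on which $1/\sigma$, $\phi$ and $\nabla\phi$ are bounded. Let $0\le q\le Kw\one_\Sigma$ be non-zero on a set of positive measure. Then
\begin{equation}\label{eq:main}
C^{-1}(1+\tabs)\le 1+\trel\le C(1+\tabs).
\end{equation}
In particular, there is a spectral gap if and only if $\tabs<\infty$. The constant $C$ can be computed from $\Sigma$, the data in \hyp{h:mic}, $K$, $\avg{\min(q,1)}$ and the bounds of $\sigma,1/\sigma,\phi,\nabla\phi$ on $\Sigma$.
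\end{theorem}

Thus $C$ does not depend on the boundary kernel, nor on $\Omega$, $\sigma$ and $\phi$ outside $\Sigma$. The set $\Sigma$ may be a small ball. Since the condition $\tabs<\infty$ is necessary, it holds for every Markov evolution to which the main theorem of \cite{DHHM} applies. The next statement derives it directly from control conditions of the kind used there.

\begin{corollary}[Control conditions]\label{cor:control}
In the setting of Theorem~\ref{th:main}, let $T\ge1$.
\begin{enumerate}
\item If $(S^q_T)^*1\le1/4$ almost everywhere, then $\trel\le CT$.
\item If $q\le1$ and $\int_0^TS_t^*q\dd t\ge c>0$ almost everywhere, then $\trel\le CT^2/c$.
\item Suppose that $L$ is bounded, that $\sigma=0$ outside $\Sigma$, and that $S_t$ is the perturbation by $\sigma L$ of the collisionless Markov semigroup $U_t$. Then $\trel<\infty$ if and only if $\|U_t^{\one_\Sigma}\|_{L^2(m)\to L^2(m)}<1$ for some $t$.
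\end{enumerate}
\end{corollary}

Item (1) is the abstract control condition of \cite{DHHM} for the full evolution without corrector, and item (2) is its practical version. The boundary compatibility and $\Gamma$ conditions that accompany them there are not needed. For a deterministic reflection law, the condition in (3) says that almost every trajectory spends a time bounded below in $\Sigma$ during $[0,t]$.

\subsection{Geometric control conditions and hypoellipticity}

\begin{hypothesis}[Lipschitz flow]\label{h:flow}
Hypothesis \hyp{h:geo} holds with $\Omega=\T^d$ or $\R^d$, $\sV=\R^d$ and $M$ the standard Gaussian, and $\nabla^2\phi$ is bounded.
\end{hypothesis}

We write $z=(x,v)$, let $\Phi_t(z)=(X_t(z),V_t(z))$ be the flow of $\cT$, and set
\[
N(z):=\big(1+|v|^2+|\nabla\phi(x)|^2\big)^{1/2}.
\]
By the \emph{Poincar\'e inequality} we mean that, for some $C_P$,
\begin{equation}\label{eq:P}
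\|u-\avg u\|^2\le C_P\|\nabla u\|^2\qquad\text{for all }u=u(x)\in C_c^\infty(\Omega).
\end{equation}

\begin{theorem}[Bounded collision operators]\label{th:bounded}
Assume \hyp{h:mic} and \hyp{h:flow}, and let $L$ be bounded on $L^2(M)$. There is a spectral gap if and only if \eqref{eq:P} holds and there are $T,c>0$ such that
\begin{equation}\label{eq:gcc}
\int_0^T\sigma(X_t(z))\dd t\ge c\qquad\text{for almost every }z .
\end{equation}
\end{theorem}

Here $\sigma$ is only measurable, and nothing is assumed about the shape or connectedness of its support. For the diffusive case we use two further assumptions.

\begin{hypothesis}[Fokker--Planck collisions]\label{h:fp}
We have $L=\Delta_v-v\cdot\nabla_v$, the function $\kappa:=\sqrt\sigma$ is Lipschitz, and $\nabla^2\phi$ is uniformly continuous.
\end{hypothesis}

\begin{hypothesis}[Behaviour at infinity]\label{h:inf}
The function $\sigma|\nabla\phi|^2$ is either bounded on $\Omega$, or bounded below by a positive constant on $\{|\nabla\phi|\ge R_0\}$ for some $R_0$.
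\end{hypothesis}

The last assumption holds on the torus. It also holds if $\phi$ is Lipschitz, if $\sigma$ has compact support, or if $\sigma$ is bounded below outside a compact set.

\begin{theorem}[Fokker--Planck operator]\label{th:FP}
Assume \hyp{h:flow}--\hyp{h:inf}. There is a spectral gap if and only if \eqref{eq:P} holds and there are $T,c>0$ such that
\begin{equation}\label{eq:tube}
\int_0^T\sup_{B(X_t(z),\rho)}\sigma\ \dd t\ge c\rho^2
\qquad\text{for all $z$ and all }0<\rho\le \frac1{N(z)} .
\end{equation}
The necessity of these conditions does not require \hyp{h:inf}.
\end{theorem}

In both theorems an upper bound for $\trel$ can be computed from the quantities in the assumptions.

\begin{corollary}[Second-order control condition]\label{cor:C2}
Assume \hyp{h:flow}, and let $\sigma\in C^2$ have a bounded and uniformly continuous Hessian. Then $\sqrt\sigma$ is Lipschitz, and \eqref{eq:tube} holds for some $c>0$ if and only if
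\begin{equation}\label{eq:C2}
\inf_z\int_0^T\Big(N(z)^2\sigma(X_t(z))+|\nabla^2\sigma(X_t(z))|\Big)\dd t>0 .
\end{equation}
\end{corollary}

\begin{proposition}[An assumption at infinity is needed]\label{pr:counter}
For $\Omega=\R^2$ and $\nabla\phi=(x_1,4x_2)$, there is a weight $\sigma$ such that \hyp{h:flow}, \hyp{h:fp}, \eqref{eq:P} and \eqref{eq:tube} hold but $\trel=\infty$.
\end{proposition}

\begin{remark}
We do not obtain a geometric criterion for the Fokker--Planck operator in domains with boundary, or when $\sqrt\sigma$ is not Lipschitz. The latter case includes weights that vanish more slowly than quadratically, which are allowed in the one-dimensional example of \cite{DHHM}. In these situations we only have Theorem~\ref{th:main}.
\end{remark}

\section{Relaxation and absorption times}

In this section we prove Theorem~\ref{th:main} and Corollary~\ref{cor:control}. Implicit constants have the dependence stated in the theorem.

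\subsection{Control of the local average}

We use the Ne\v{c}as (or Poincar\'e--Lions) inequality \cite[Chapter~IV]{BF}: on a bounded connected Lipschitz domain, every $u\in L^2$ with zero mean satisfies $\|u\|_{L^2}\lesssim\|\nabla u\|_{H^{-1}}$.

\begin{lemma}\label{lem:local}
Let $h$ solve \eqref{eq:h} weakly on $I\times\Sigma\times\sV$, where $I$ is a bounded interval, and let $c_I$ be the Lebesgue mean of $\Pi h$ on $I\times\Sigma$. Then
\[
\int_I\int_{\Sigma\times\sV}w|h-c_I|^2\dd m\dd t\lesssim\int_I\int_{\Sigma\times\sV}w|h-\Pi h|^2\dd m\dd t .
\]
The constant depends only on $|I|$, the shape of $\Sigma$, the data in \hyp{h:mic}, and the suprema of $\sigma$ and $|\nabla\phi|$ on $\Sigma$.
\end{lemma}

\begin{proof}
Put $v_0=1$ and $\partial_0=\partial_t$. The functions $v_0,\dots,v_d$ are linearly independent on $\sV$, so there are $b_i\in C_c^\infty(\sV)$ with $\int b_iv_jM\dd v=\delta_{ij}$. Testing \eqref{eq:h} in $L^2(m)$ against $\ee^{\phi}\psi(t,x)b_i(v)$, with $\psi\in C^\infty_c(I\times\Sigma)$, gives
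\[
\iiint h\Big[b_i\sum_{j=0}^dv_j\partial_j\psi+\psi\big(\nabla\phi\cdot(vb_i-\nabla_vb_i)+\sigma L^*b_i\big)\Big]M\dd v\dd x\dd t=0 .
\]
The coefficient of $\psi$ has zero $M$-average, because $\cT f_\infty=0$ and $L1=0$. The contribution of $\Pi h$ is therefore $\iint\Pi h\,\partial_i\psi$. That of $h-\Pi h$ is bounded by $\|\psi\|_{H^1}$ times the norm of $h-\Pi h$ in $L^2(M\dd v\dd x\dd t)$. The Ne\v{c}as inequality on $I\times\Sigma$ then bounds $\Pi h-c_I$ in $L^2$. We conclude since $w\in L^1(M)$ and $\phi$ has bounded oscillation on $\Sigma$.
\end{proof}

\subsection{The local average does not drift}\label{ss:drift}

Let $T\ge1$ be an integer, $h_t=S_th_0$ and $E=\|h_0\|^2-\|h_T\|^2$. Put $I_n=[n/2,n/2+1]$ and $c_n=c_{I_n}$ for $0\le n\le2T-2$. By Lemma~\ref{lem:local} and \eqref{eq:energy},
\begin{equation}\label{eq:sumloc}
\sum_n\int_{I_n}\int_{\Sigma\times\sV}w|h-c_n|^2\dd m\dd t\lesssim E .
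\end{equation}
As consecutive intervals overlap, $|c_{n+1}-c_n|\lesssim\sqrt E$. Summing these bounds would lose a power of $T$. The next lemma avoids this loss.

\begin{lemma}\label{lem:drift}
We have $\max_n|c_n-c_0|\lesssim\sqrt E$, uniformly in $T$.
\end{lemma}

\begin{proof}
We may assume $E>0$. By Jensen's inequality, $t\mapsto\avg{F(h_t)}$ is non-increasing for convex $F$. Taking $F(s)=\frac12\|\psi''\|_\infty s^2\pm\psi(s)$, we get for $\psi\in C_c^2(\R)$ and $t\le T$
\begin{equation}\label{eq:law}
|\avg{\psi(h_t)}-\avg{\psi(h_0)}|\le\tfrac12\|\psi''\|_\infty E .
\end{equation}
Let $m_0=m(\Sigma\times\sV)$ and $\delta=A\sqrt E$, with $A$ a large constant. By \eqref{eq:sumloc} and Chebyshev's inequality, each $I_n$ contains a time $t$ with $m(|h_t-c_n|\le\delta)\ge m_0/2$. Choose $\psi$ between the indicator functions of $[c_n-\delta,c_n+\delta]$ and $[c_n-2\delta,c_n+2\delta]$, with $\|\psi''\|_\infty\lesssim\delta^{-2}$. For $A$ large, \eqref{eq:law} gives
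\[
m(|h_0-c_n|\le2\delta)\ge m_0/4\qquad\text{for every }n .
\]
Hence at most $4/m_0$ of the numbers $c_n$ are pairwise more than $4\delta$ apart. Since $|c_{n+1}-c_n|\le\delta$ for $A$ large, they all lie in an interval of length $\lesssim\delta/m_0$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

\emph{Upper bound.} Suppose $\tabs<\infty$, and let $T=\lceil\tabs\rceil+1$ and $\avg{h_0}=0$. Set $c(t)=c_{2k}$ on $[k,k+1)$ and $g=h-c_0$. If $q$ is bounded, Duhamel's formula gives $g_T=S_T^qg_0+e_1(T)+e_2(T)$, where
\[
e_1(t)=\int_0^tS^q_{t-s}\big[q\,(h_s-c(s))\big]\dd s,\qquad
e_2(t)=\int_0^t(c(s)-c_0)\,S^q_{t-s}q\dd s .
\]
The generator of $S_t$ is dissipative, so
\[
\|e_1(T)\|^2\le2\int_0^T\!\!\int q\big[(h-c(t))e_1-e_1^2\big]\dd m\dd t\le\frac12\int_0^T\!\!\int q|h-c(t)|^2\dd m\dd t\lesssim E
\]
by \eqref{eq:sumloc}. Next, $\int_0^TS_s^qq\dd s=1-S^q_T1\le1$. Positivity and Lemma~\ref{lem:drift} therefore give $|e_2(T)|\lesssim\sqrt E$ pointwise. Thus $\|g_T-S^q_Tg_0\|\lesssim\sqrt E$. The constant does not involve $\sup q$, so this also holds for unbounded $q$, by truncation.

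Conservation of mass gives $\|g_T\|^2=\|g_0\|^2-E$. Hence $\|g_0\|^2-E\le\frac12\|g_0\|^2+CE$, and $\|h_0\|^2\le\|g_0\|^2\lesssim E$. In other words $\|h_T\|^2\le(1-1/C)\|h_0\|^2$. Iterating this gives $\trel\lesssim T$.

\emph{Lower bound.} Let $\tilde q=\min(q,1)$ and $k_t=S_t^{\tilde q}1$. Since $\ee^{-t}\le k_t\le1$,
\[
\|k_1\|^2\le\avg{k_1}=1-\int_0^1\avg{\tilde qk_t}\dd t\le1-\tfrac12\avg{\tilde q}.
\]
For any $g$ we have $|S^q_{1+t}g|\le S_1^{\tilde q}S_t|g|$. Splitting $S_t|g|$ into its mean and the remainder, we find
\[
\|S^q_{1+t}g\|\le\big(1-\tfrac14\avg{\tilde q}+2^{1-t/\trel}\big)\|g\| .
\]
The factor is at most $1-\avg{\tilde q}/8$ when $t$ is a large constant times $\trel$. Hence $\tabs\lesssim1+\trel$. \qed

\subsection{Proof of Corollary~\ref{cor:control}}

In case (1), $S_T^q$ has norm at most $1/4$ on $L^1(m)$ and at most $1$ on $L^\infty$. By interpolation, $\tabs\le T$.

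In case (2), $S_t^{q/T}\ge\ee^{-1}S_t$ for $t\le T$. So for $h\ge0$,
\[
\avg{S_T^qh}\le\avg{S_T^{q/T}h}=\avg h-\frac1T\int_0^T\avg{qS_t^{q/T}h}\dd t\le\Big(1-\frac c{\ee T}\Big)\avg h .
\]
Iterating, (1) applies at a time $\lesssim T^2/c$.

In case (3), take $q=\one_\Sigma$. Let $k$ be a solution for one of the semigroups $S^q$, $U^q$, and put $E=\|k_0\|^2-\|k_t\|^2$. Then $\int_0^t\|\sigma Lk_s\|^2\dd s\lesssim\int_0^t\avg{qk_s^2}\dd s\le E/2$. By Duhamel's formula, the solution for the other semigroup with the same datum differs from $k_t$ by $\lesssim\sqrt{tE}$. Hence $S_t^q$ has norm one if and only if $U_t^q$ does. \qed

\section{Necessity of the geometric conditions}\label{s:nec}

From now on \hyp{h:flow} holds. The flow $\Phi_t$ preserves $m$ and the Lebesgue measure, and $N$ is Lipschitz. On bounded time intervals, Gronwall's lemma shows that $\Phi_t$ is uniformly bi-Lipschitz and that $N\circ\Phi_t\approx N$. On the torus, balls and local computations are understood on the universal cover.

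When $L$ is bounded, $S_t$ is a bounded perturbation of the transport group. Under \hyp{h:fp}, the variational method gives a solution with $\kappa\nabla_vh\in L^2(\mathrm dm\dd t)$. Both $\cT$ and $\kappa\nabla_v$ are Lipschitz vector fields, so the usual commutator argument \cite{DL,LBL} gives uniqueness and the identity
\begin{equation}\label{eq:id}
\Big[\int h^2G\dd m\Big]_{t_1}^{t_2}=\int_{t_1}^{t_2}\!\!\int\Big(h^2(\partial_t+\cT)G-2\sigma\nabla_vh\cdot\nabla_v(hG)\Big)\dd m\dd t
\end{equation}
whenever $G$, $\nabla_zG$ and $(\partial_t+\cT)G$ are bounded. For bounded $L$ the last term is replaced by $2\sigma GhLh$, and no bound on $\nabla_zG$ is needed.

Assume that $\trel<\infty$ and fix $T\ge\max(1,\trel)$.

\subsection{The Poincar\'e inequality}

The generator maps $u=u(x)\in C_c^\infty$ to $-v\cdot\nabla u$. Therefore
\[
\tfrac12\|u-\avg u\|\le\|S_Tu-u\|\le T\|v\cdot\nabla u\|=T\|\nabla u\| ,
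\]
which is \eqref{eq:P}. This bound is known for non-reversible lifts \cite{EL24}.

\subsection{The control conditions}

Following Haraux's argument for damped waves \cite{Har}, we compare $h_t=S_tu_0$ with the collisionless solution $u_t=u_0\circ\Phi_{-t}$. We have $\|u_0-\avg{u_0}\|=\|u_T-\avg{u_0}\|\le\|u_T-h_T\|+\frac12\|u_0-\avg{u_0}\|$, so that
\begin{equation}\label{eq:compare}
\|u_0-\avg{u_0}\|\le2\|u_T-h_T\| .
\end{equation}

For bounded $L$, Duhamel's formula gives
\[
\|u_T-h_T\|^2\lesssim\int u_0(z)^2\int_0^T\sigma(X_t(z))\dd t\dd m(z).
\]
Taking $u_0=\one_A$ for arbitrary sets with $m(A)\le1/2$ proves \eqref{eq:gcc}.

For the Fokker--Planck operator and $u_0\in C_c^1$,
\[
\frac{\mathrm d}{\mathrm dt}\|u-h\|^2=2\int\sigma\nabla_vh\cdot(\nabla_vu-\nabla_vh)\dd m\le\frac12\int\sigma|\nabla_vu|^2\dd m .
\]
Together with \eqref{eq:compare}, this gives
\begin{equation}\label{eq:obs}
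\|u_0-\avg{u_0}\|^2\le2\int_0^T\!\!\int\sigma|\nabla_vu_t|^2\dd m\dd t .
\end{equation}
Given $z$ and $\rho\le1/N(z)$, take $u_0(z')=f_\infty(z')^{-1}\psi((z'-z)/\rho)$. Here $\psi\ne0$ is a fixed smooth function with zero integral, whose support is so small that $u_t$ is supported in $B(\Phi_t(z),\rho)$ for $t\le T$. On the support of $u_0$ we have $|\nabla\log f_\infty|\lesssim N(z)\le1/\rho$. Hence $\avg{u_0}=0$ and $\|\nabla u_t\|\lesssim\|u_0\|/\rho$, and \eqref{eq:obs} yields \eqref{eq:tube}.

\section{Geometry of the nearly trapped trajectories}\label{s:geom}

We turn to sufficiency. Fix an integer $T\ge1$ for which \eqref{eq:gcc}, respectively \eqref{eq:tube}, holds. Implicit constants may now depend on $T$, $c$ and the quantities in the assumptions. Write $\sigma_t=\sigma\circ X_t$, $\kappa_t=\sqrt{\sigma_t}$, and
\[
r(z):=\Big(\int_0^T\sigma_t(z)\dd t\Big)^{1/2},\qquad \ell(z):=\int_0^T\kappa_t(z)\dd t\le\sqrt T\,r(z).
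\]
In the bounded case $r\approx1$ almost everywhere. In the rest of this section we assume \hyp{h:fp} and \eqref{eq:tube}. Then $r$ and $\ell$ are bounded and Lipschitz, but they may vanish. One can think of $r(z)$ as the distance over which collisions spread the trajectory of $z$.

\subsection{Conjugate times}

The following is a quantitative form of the classical fact that conjugate points are isolated.

\begin{lemma}\label{lem:conj}
Let $J(s)=\partial_vX_s(x,v)$. The set of $s\in[-T,T]$ such that $|J(s)e|\le\delta$ for some unit vector $e$ has measure $\lesssim\delta$, uniformly in $(x,v)$.
\end{lemma}

\begin{proof}
We may assume that $\delta$ is small. For a unit vector $e$, the function $y=Je$ solves $y''=-\nabla^2\phi(X_s)y$ with $y(0)=0$ and $y'(0)=e$. Hence $|y|+|y'|\approx1$ on $[-T,T]$.

Suppose that $s_0,\dots,s_d$ belong to the set, lie in an interval of length $\tau$, and are pairwise at least $\delta/\tau$ apart. Let $y_i$ be corresponding solutions and $p_i=y_i'(s_i)$, so that $|p_i|\approx1$. Since $\nabla^2\phi$ is symmetric, $y_i\cdot y_j'-y_i'\cdot y_j$ is constant, hence zero. We evaluate it at $s_j$, using $y_i(s_j)=(s_j-s_i)p_i+O(\delta+|s_j-s_i|^2)$, and get
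\[
|p_i\cdot p_j|\lesssim\frac{\delta}{|s_i-s_j|}+|s_i-s_j|\le2\tau\qquad(i\ne j).
\]
If $\tau$ is a small constant, the $d+1$ vectors $p_i\in\R^d$ have an invertible Gram matrix, which is impossible. So within each interval of length $\tau$, the set is covered by $d$ intervals of length $2\delta/\tau$.
\end{proof}

\subsection{Porosity in the velocity variable}

For fixed $t\in[0,T]$ and $x$, we regard $r$ and $\ell$ as functions of $v$ through $z=\Phi_{-t}(x,v)$. They are uniformly Lipschitz in $v$.

\begin{lemma}\label{lem:fibre}
There are $c_1,a_0,\alpha\in(0,1]$ such that the following holds for all $t\in[0,T]$, all $(x,v)$ and all $0<a\le a_0/N(x,v)$.
\begin{enumerate}
\item Either $r(v)\ge c_1a$, or $\ell(v')\ge c_1a$ for some $v'\in B(v,a)$.
\item If $Q\ni v$ is a cube of side $a$, then $|Q\cap\{r\le\epsilon a\}|\lesssim\epsilon^\alpha|Q|$ for all $\epsilon>0$.
\end{enumerate}
\end{lemma}

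\begin{proof}
(1) Let $z=\Phi_{-t}(x,v)$ and $\rho=\delta a/4$, where $\delta\le1$ is fixed below. For $a_0$ small we have $\rho\le1/N(z)$. Suppose that $r(v)<\sqrt c\,\rho/2$, and let
\[
y(s)=\sup_{B(X_s(z),\rho)}\kappa-\kappa_s(z).
\]
Then $0\le y\lesssim\rho$, and $\|y\|_{L^2(0,T)}\ge\sqrt c\,\rho/2$ by \eqref{eq:tube}. So the set of $s\in[0,T]$ with $y(s)\ge\sqrt{c/T}\,\rho/4$ has measure at least some $c_2>0$, independent of $\delta$. By Lemma~\ref{lem:conj} we can fix $\delta$ so that, on a subset $\mathcal S$ of measure $c_2/2$, the map $F_s(v')=X_{s-t}(x,v')$ satisfies $|DF_s(v)e|\ge\delta|e|$ for all $e$.

The uniform continuity of $\nabla^2\phi$ gives $|DF_s(v')-DF_s(v)|\le\delta/2$ on $B(v,a_0)$, if $a_0$ is small. For $s\in\mathcal S$, the inverse function theorem then shows that $F_s(B(v,a/2))$ contains $B(X_s(z),\rho)$. Thus $\kappa\circ F_s\gtrsim a$ at some point of $B(v,a/2)$. Since $\kappa\circ F_s$ is Lipschitz, the same holds on a ball of radius $\approx a$ inside $B(v,a)$. Integrating over $s\in\mathcal S$, the mean of $\ell$ on $B(v,a)$ is $\gtrsim a$. This proves (1).

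(2) Decrease $a_0$ so that (1) applies at every point of $Q$. Since $\ell\le\sqrt Tr$, each subcube $Q'$ of side $a'$ contains a point where $r\gtrsim a'$. As $r$ is Lipschitz, there are constants $b\in\mathbb N$ and $c_3>0$ such that $r\ge c_3a'$ on one of the $b^d$ equal subcubes of $Q'$. Iterating $k$ times gives $|Q\cap\{r<c_3b^{1-k}a\}|\le(1-b^{-d})^k|Q|$.
\end{proof}

In particular, $\{r=0\}$ is a null set.

\section{The trajectorial method}\label{s:suff}

We now prove sufficiency in Theorems~\ref{th:bounded} and~\ref{th:FP}.

\subsection{Decay criterion}

Let $h$ be a solution with $\avg{h_0}=0$ and $\|h_0\|=1$. Define
\[
D:=\int_0^{T+1}\!\!\int\sigma|h-\Pi h|^2\dd m\dd t
\qquad\text{or}\qquad
D:=\int_0^{T+1}\!\!\int\sigma|\nabla_vh|^2\dd m\dd t
\]
in the bounded and in the Fokker--Planck case respectively. Then $D\lesssim1-\|h_{T+1}\|^2$, so it suffices to bound $D$ from below by a positive constant.

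We take $w=1$ in the bounded case. In the Fokker--Planck case we take $w=1+|v|^2$, which is allowed in \hyp{h:mic} by the weighted Gaussian Poincar\'e inequality. In both cases $\iint\sigma w|h-\Pi h|^2\dd m\dd t\lesssim D$.

The proof involves auxiliary parameters $\eta,\beta,R,\epsilon$. The constants in terms written $\err$ may depend on them, but never on $h$. The constants in $\lesssim$ do not depend on them unless we say so. We fix a Lipschitz function $\theta:[0,\infty)\to[0,1]$ with $\theta=0$ on $[0,1/2]$ and $\theta=1$ on $[1,\infty)$.

\subsection{Following trajectories}

For a weight $\omega(t,z)\ge0$, put
\[
\mass\omega:=\int_0^T\!\!\int\omega(t,z)\,h(t,\Phi_t(z))^2\dd m(z)\dd t,\qquad
\bar\omega(z):=\int_0^T\omega(t,z)\dd t .
\]
Inside $\mass\cdot$, the letters $r$, $\ell$ and $N$ refer to the initial point $z$. We call $\omega$ \emph{admissible} with constant $A$ if $\omega\le A(1+\sigma_t/r^2)$ and if, in the Fokker--Planck case, $\omega$ is locally Lipschitz in $z$ on $\{r>0\}$ with $\int_0^T|\nabla_z\omega|\dd t\le A/r$.

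The weight $\sigma_t/r^2$ is admissible and its time integral is $1$. Indeed, its gradient is $\lesssim\kappa_t/r^2+\sigma_t/r^3$, and $\ell\lesssim r$. Admissibility is preserved under multiplication by a bounded function $\zeta(z)\ge0$ with $|\nabla\zeta|\lesssim1/r$. Examples of such functions are $\theta(N/R)$ for $R\ge1$, $\theta(rN/\eta)$, and $\bar\omega$ for any admissible $\omega$.

\begin{lemma}\label{lem:transport}
If $\omega$ is admissible with constant $A$, then $\big|\mass\omega-\int\bar\omega h_0^2\dd m\big|\lesssim A\sqrt D$.
\end{lemma}

\begin{proof}
For bounded $L$, use \eqref{eq:id} with $G(t,\Phi_t(z))=\int_t^T\omega(s,z)\dd s$, together with $\int_0^T\|\sigma Lh\|^2\dd t\lesssim D$.

In the Fokker--Planck case, let $\theta_\epsilon=\theta(r/\epsilon)$ and $G(t,\Phi_t(z))=\theta_\epsilon(z)^2\int_t^T\omega(s,z)\dd s$. Then $|G|\lesssim A$ and $|\nabla_vG|\circ\Phi_t\lesssim A\theta_\epsilon/r$, uniformly in $\epsilon$. By \eqref{eq:id} and the Cauchy--Schwarz inequality,
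\[
\Big|\mass{\theta_\epsilon^2\omega}-\int\theta_\epsilon^2\bar\omega h_0^2\dd m\Big|\lesssim AD+A\sqrt D\,\mass{\theta_\epsilon^2\sigma_t/r^2}^{1/2}.
\]
The last bracket is finite. Choosing $\omega=\sigma_t/r^2$ shows that it is $\lesssim1$, uniformly in $\epsilon$. For general $\omega$ we then let $\epsilon\to0$, using that $\{r=0\}$ is null.
\end{proof}

\subsection{Control of the nearly trapped trajectories}\label{ss:trapped}

\begin{proposition}\label{pr:trapped}
In the Fokker--Planck case, for $\eta$ small enough,
\[
\int_{\{rN\le\eta\}}h_0^2\dd m\lesssim\eta^{\alpha/2}+\err .
\]
\end{proposition}

The thermalisation along a trajectory may be concentrated in a very short time. We first transfer the mass, at a bounded cost, to nearby trajectories for which this does not happen. Porosity then provides the small factor.

\begin{proof}
Let $g=hf_\infty^{1/2}$. An integration by parts gives $\int|\nabla_vg|^2\dd v\le\int(|\nabla_vh|^2+\frac d2h^2)f_\infty\dd v$. Therefore, for any $k>0$,
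\begin{equation}\label{eq:flat}
\int_0^T\!\!\int_{\{\kappa(x)\le k\}}\sigma|\nabla_vg|^2\dd x\dd v\dd t\lesssim D+k^2 .
\end{equation}
Let $\zeta_\eta=1-\theta(rN/2\eta)$. It equals $1$ where $rN\le\eta$ and vanishes where $rN\ge2\eta$. By Lemma~\ref{lem:transport},
\begin{equation}\label{eq:s0}
\int_{\{rN\le\eta\}}h_0^2\dd m\le\mass{\zeta_\eta\sigma_t/r^2}+\err .
\end{equation}
The speed along the trajectory of $z$ is $\lesssim N$. So $\kappa_s\ge\kappa_t/2$ for $s$ in a subinterval of $[0,T]$ of length $\approx\kappa_t/N$, and $\kappa_t^3\lesssim r^2N$. In particular $\kappa_t\lesssim\eta^{2/3}$ on the support of $\zeta_\eta$.

\emph{Step 1: transfer in velocity.} Fix $(t,x)$, and let $v$ be such that $0<rN\le2\eta$ at $\Phi_{-t}(x,v)$. For $\eta$ small, Lemma~\ref{lem:fibre}(1) applies with $a=2r(v)/c_1$, and its first alternative fails. Hence there is a ball $B'$ of radius $\approx r(v)$, at distance $\lesssim r(v)$ from $v$, on which $\ell\ge r(v)$. On this ball $r\approx r(v)$. The corresponding initial points thus lie in
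\[
\cN:=\{z:\ \ell\ge c_4r,\ \ rN\le C_4\eta\},
\]
where $c_4,C_4>0$ are independent of $\eta$.

We now argue as for pointwise Hardy inequalities \cite{Haj}. Let $\mathfrak M$ be the Hardy--Littlewood maximal operator in $v$, and $g_{B'}$ the mean of $g$ on $B'$. The Riesz potential estimate \cite[Lemma~7.16]{GT} gives $|g(v)-g_{B'}|\lesssim r(v)\,\mathfrak M(\nabla_vg)(v)$ for almost every such $v$. Also $|g_{B'}|\lesssim r(v)\,\mathfrak M(\one_\cN g/r)(v)$. Since $\mathfrak M$ is bounded on $L^2$,
\[
\int\zeta_\eta\frac{g^2}{r^2}\dd v\lesssim\int|\nabla_vg|^2\dd v+\int\one_\cN\frac{g^2}{r^2}\dd v .
\]
We multiply by $\sigma(x)$ and integrate over $t$ and over the region $\kappa(x)\lesssim\eta^{2/3}$. By \eqref{eq:flat},
\begin{equation}\label{eq:s1}
\mass{\zeta_\eta\sigma_t/r^2}\lesssim D+\eta^{4/3}+\mass{\one_\cN\sigma_t/r^2}.
\end{equation}

\emph{Step 2: transfer in time.} Let $\Lambda=2(T+1)/c_4$. The times where $\kappa_t<r/\Lambda$ contribute at most $Tr/\Lambda$ to $\ell$, and those where $\kappa_t>\Lambda r$ contribute at most $r/\Lambda$. So for $z\in\cN$ with $r>0$, we have $r/\Lambda\le\kappa_t\le\Lambda r$ on a set of times of measure at least $c_4/(2\Lambda)$.

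Let $\psi\ge0$ be Lipschitz, compactly supported in $(0,\infty)$ and equal to $1$ on $[1/\Lambda,\Lambda]$. The weight $\omega=\psi(\kappa_t/r)\,\zeta_{C_4\eta}$ is admissible, and $\bar\omega\gtrsim1$ almost everywhere on $\cN$. Applying Lemma~\ref{lem:transport} twice,
\begin{equation}\label{eq:s2}
\mass{\one_\cN\sigma_t/r^2}\lesssim\mass{\bar\omega\sigma_t/r^2}=\int\bar\omega h_0^2\dd m+\err=\mass\omega+\err .
\end{equation}

\emph{Step 3: porosity.} Fix $(t,x)$ with $\kappa=\kappa(x)>0$, and let $W$ be the set of $v$ with $\omega(t,\Phi_{-t}(x,v))\ne0$. On $W$ we have $r\approx\kappa$ and $\kappa N\lesssim\eta$. Tile $\R^d$ by cubes of side $a=\eta^{-1/2}\kappa$. If a cube $Q$ meets $W$, then $aN\lesssim\eta^{1/2}$ on $Q$, and Lemma~\ref{lem:fibre}(2) gives $|Q\cap W|\lesssim\eta^{\alpha/2}|Q|$. By the Poincar\'e inequality on $Q$,
\[
\int_{Q\cap W}g^2\dd v\le2\int_Q|g-g_Q|^2\dd v+2|Q\cap W|\,g_Q^2\lesssim\frac\sigma\eta\int_Q|\nabla_vg|^2\dd v+\eta^{\alpha/2}\int_Qg^2\dd v .
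\]
Only points with $\kappa(x)\lesssim\eta$ contribute. Summing over the cubes and using \eqref{eq:flat}, we get $\mass\omega\lesssim D/\eta+\eta+\eta^{\alpha/2}$. With \eqref{eq:s0}--\eqref{eq:s2}, this proves the proposition.
\end{proof}

\subsection{Control of large velocities and forces}

\begin{proposition}\label{pr:fast}
For every $\varepsilon>0$ there is $R$, independent of $h$, such that
$\int_{\{N\ge R\}}h_0^2\dd m\le\varepsilon+\err$.
\end{proposition}

\begin{proof}
Let $\gamma(s)=\int_{|v|\ge s}wM\dd v$, which tends to zero as $s\to\infty$. Splitting $h$ into $h-\Pi h$ and $\Pi h$, we get
\begin{equation}\label{eq:tail}
\mass{\sigma_tw(V_t)\one_{|V_t|\ge s}}\lesssim D+\gamma(s).
\end{equation}

Write $N_t=N\circ\Phi_t$, and let $\beta$ be small and $R$ large. Suppose that $N(z)\ge R/4$ and $|V_t|\le2\beta N_t$ at some $t\in[0,T]$. Then $|\nabla\phi(X_t)|\ge N_t/2$. Moreover
\[
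\nabla\phi(X_{t+s})=\nabla\phi(X_t)+O(|s|N_t),\qquad V_{t+s}=V_t-s\nabla\phi(X_t)+O(s^2N_t).
\]
Hence there is a constant $\tau_0\in(0,1/2]$ such that
\begin{equation}\label{eq:turn}
|\nabla\phi(X_{t+s})|\ge N_t/4,\qquad|V_{t+s}|\ge(|s|/4-2\beta)N_t\qquad\text{for }|s|\le\tau_0 .
\end{equation}
It follows that the set of such times $t$ has measure $\lesssim\beta$.

Call $(t,z)$ \emph{slow} if $N(z)\ge R/2$ and $|V_t|\le\beta N_t$. Lemma~\ref{lem:transport}, applied to the weight $\big(1-\theta(|V_t|/2\beta N_t)\big)\theta(2N/R)$, gives
\begin{equation}\label{eq:slow}
\mass{\one_{\rm slow}}\lesssim\beta+\err .
\end{equation}
If $N(z)\ge R/2$ and $(t,z)$ is not slow, then $|V_t|\ge c_5\beta N(z)$ for a constant $c_5>0$.

\emph{Bounded case.} Here $r\approx1$. By Lemma~\ref{lem:transport}, \eqref{eq:tail} and \eqref{eq:slow},
\[
\int_{\{N\ge R\}}h_0^2\dd m\lesssim\mass{\sigma_t\one_{N\ge R}}+\err\lesssim\beta+\gamma(c_5\beta R/2)+\err .
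\]
We choose $\beta$ small and then $R$ large.

\emph{Fokker--Planck case.} First fix $\eta$ so that Proposition~\ref{pr:trapped} bounds the mass of $\{rN\le\eta\}$ by $\varepsilon/2+\err$. The remaining mass is at most $\mass{\zeta\sigma_t/r^2}+\err$, where $\zeta=\theta(rN/\eta)\theta(N/R)$. On the support of $\zeta$ we have $\sigma_t/r^2\le4\sigma_tN^2/\eta^2$. By \eqref{eq:tail}, the points that are not slow contribute
\[
\lesssim(\beta\eta)^{-2}\gamma(c_5\beta R/2)+\err .
\]
For the slow points we use \hyp{h:inf}.

If $\sigma|\nabla\phi|^2$ is bounded, then $\sigma_tN^2\lesssim1$ at slow points. By \eqref{eq:slow} they contribute $\lesssim\beta/\eta^2+\err$.

Suppose instead that $\sigma|\nabla\phi|^2\gtrsim1$ on $\{|\nabla\phi|\ge R_0\}$. Put $p=\min(|v|,|\nabla\phi(x)|)/N$. By \eqref{eq:turn} with $\tau_0/2\le|s|\le\tau_0$, there is a constant $c_6>0$ such that a trajectory containing a slow point satisfies $p\circ\Phi_t\ge c_6$ on a subset of $[0,T]$ of measure $\gtrsim1$. The weight $\omega=\theta(p\circ\Phi_t/c_6)\,\theta(2N/R)$ is admissible, and $\bar\omega\gtrsim1$ for such trajectories. On its support $|V_t|\approx|\nabla\phi(X_t)|\ge c_7R$ for a constant $c_7>0$, so $\sigma_t|V_t|^2\gtrsim1$ there if $R$ is large. By Lemma~\ref{lem:transport} and \eqref{eq:tail},
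\[
\mass{\one_{\rm slow}\sigma_t/r^2}\lesssim\mass{\bar\omega\sigma_t/r^2}=\mass\omega+\err\lesssim\gamma(c_8R)+\err
\]
for a constant $c_8>0$. In both situations we conclude by choosing $\beta$ small and then $R$ large.
\end{proof}

\subsection{Control of the local averages}

Fix $R$. In this subsection all constants may depend on $R$. Let $(x_j)$ be a maximal $1$-separated subset of $\{|\nabla\phi|\le2R\}$, and let $Q_j=B(x_j,2)\times B(0,2R+1)$. If $N(z)\le2R$, then $B(z,1)$ is contained in some $Q_j$.

\begin{proposition}\label{pr:localavg}
There are numbers $a_j$ such that, for all small $\epsilon>0$,
\[
\sum_j\int_{Q_j}|h_0-a_j|^2\dd m\lesssim\epsilon^{\alpha/2}+\err .
\]
In the bounded case the term $\epsilon^{\alpha/2}$ is absent.
\end{proposition}

\begin{proof}
Choose $\tau=1/n$, $n\in\mathbb N$, so small that $|s^{-1}\partial_vX_s-\mathrm{Id}|\le1/2$ for $0<s\le\tau$, and with $n\ge2$. For $\tau/2\le s\le\tau$, the map $v\mapsto X_s(x,v)$ is then a uniformly bi-Lipschitz diffeomorphism of $\R^d$.

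Choose $\Lambda_1$ such that trajectories starting within distance $1$ of $Q_j$ stay in $B(x_j,\Lambda_1)\times B(0,\Lambda_1)$ up to time $T$. Let $B_j=B(x_j,\Lambda_1+2)$. Choose $\Lambda_2$ such that every trajectory joining two points of $B_j$ in a time $s\in[\tau/2,\tau]$ stays in $B(x_j,\Lambda_2)\times B(0,\Lambda_2)$. All trajectories used below remain in $B(x_j,\Lambda_3)\times B(0,\Lambda_3)$ for a further constant $\Lambda_3$, and on this set $f_\infty\approx\ee^{-\phi(x_j)}$.

Let $D_j$ and $e_j$ be the parts of $D$ and of $\int_0^{T+1}\|h_t\|^2\dd t$ coming from $x\in B(x_j,\Lambda_3)$. Put $\Delta_j=D_j+\sqrt{D_je_j}$. The balls have bounded overlap, so $\sum e_j\lesssim1$ and $\sum\Delta_j\lesssim\sqrt D$.

\emph{Step 1: a set on which $h$ is nearly constant.} We claim that there is $E_j\subset B_j$, with $|E_j|\gtrsim1$ and $\sigma\gtrsim1$ on $E_j$, such that
\begin{equation}\label{eq:anchor}
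\int_0^{T+1}\!\!\int_{E_j\times\R^d}|h-a_j|^2\dd m\dd t\lesssim D_j ,
\end{equation}
where $a_j$ is the Lebesgue mean of $\Pi h$ on $[0,T+1]\times E_j$. Note that $a_j^2\,\ee^{-\phi(x_j)}\lesssim e_j$.

In the Fokker--Planck case, apply \eqref{eq:tube} at $z=(x_j,0)$ with $\rho=1/N(z)$. This gives a point of $B(x_j,\Lambda_1+1)$ where $\sigma\gtrsim1$. We take for $E_j$ a ball of radius $\approx1$ around it, and \eqref{eq:anchor} follows from Lemma~\ref{lem:local}.

In the bounded case, integrating \eqref{eq:gcc} over $Q_j$ gives $\int_{B_j}\sigma\gtrsim1$. So we can take $E_j=B_j\cap\{\sigma\ge c'\}$ for a small constant $c'$. We link two collisions by a free flight, in the spirit of the Doeblin argument of \cite{EM}. Given $x,y\in E_j$ and $s\in[\tau/2,\tau]$, let $z=(x,v)$ satisfy $X_s(z)=y$. Then
\begin{multline*}
\Pi h(t,x)-\Pi h(t+s,y)=(\Pi h-h)(t,z)-\int_0^s(\sigma Lh)(t+s',\Phi_{s'}(z))\dd s'\\
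+(h-\Pi h)(t+s,\Phi_s(z)).
\end{multline*}
We square and integrate in $(t,s,x,y)$. Since $\mathrm dy\approx\mathrm dv$ and the flow preserves measure,
\[
\ee^{-\phi(x_j)}\iint_{\substack{t,t'\in[0,T+1]\\ \tau/2\le t'-t\le\tau}}\ \iint_{E_j\times E_j}|\Pi h(t,x)-\Pi h(t',y)|^2\lesssim D_j .
\]
Divide $[0,T+1]$ into intervals $J_k$ of length $\tau/8$. When $|k-l|\in\{5,6\}$, this estimate controls the variances of $\Pi h$ on $J_k\times E_j$ and on $J_l\times E_j$, and the difference of the two means. These pairs $(k,l)$ form a connected graph, so \eqref{eq:anchor} follows.

\emph{Step 2: propagation to all nearby collisions.} Let $\chi$ be a cut-off with values in $[0,1]$, vanishing outside $E_j\times B(0,\Lambda_2+1)$ and equal to $1$ on $E_j'\times B(0,\Lambda_2)$. In the bounded case we take $E_j'=E_j$. In the Fokker--Planck case $E'_j$ is the concentric ball of half the radius, and $|\nabla\chi|\lesssim1$. Apply \eqref{eq:id} to the solution $h-a_j$ on $[t,t+\tau]$, with $G(s,\cdot)=\chi\circ\Phi_{t+\tau-s}$. This gives
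\[
\int|h_t-a_j|^2\,\chi\circ\Phi_\tau\dd m\le\int|h_{t+\tau}-a_j|^2\chi\dd m+C\Delta_j .
\]
By \eqref{eq:anchor}, the integral of the right-hand side over $t\in[0,T]$ is $\lesssim\Delta_j$.

For each $x\in B_j$, we have $\chi\circ\Phi_\tau(x,\cdot)=1$ on the set $\{v:X_\tau(x,v)\in E_j'\}$, whose Gaussian measure is $\gtrsim1$. Therefore
\[
\int|h-a_j|^2M\dd v\lesssim\int|h-a_j|^2\,\chi\circ\Phi_\tau\,M\dd v+\int|h-\Pi h|^2M\dd v .
\]
Multiplying by $\sigma\ee^{-\phi}$ and integrating, we obtain
\begin{equation}\label{eq:allcoll}
\int_0^T\!\!\int_{B_j\times\R^d}\sigma|h-a_j|^2\dd m\dd t\lesssim\Delta_j .
\end{equation}

\emph{Step 3: back to the initial time.} Let $\tilde\chi$ be a Lipschitz cut-off equal to $1$ on $Q_j$ and supported within distance $1$ of it. Apply \eqref{eq:id} to $h-a_j$ with $G(t,\Phi_t(z))=\tilde\chi(z)\int_t^T\sigma_s(z)\dd s$. With \eqref{eq:allcoll}, this gives
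\[
\int_{Q_j}r^2|h_0-a_j|^2\dd m\lesssim\Delta_j .
\]
In the bounded case $r\approx1$, and the proof is complete. In the Fokker--Planck case, Lemma~\ref{lem:fibre}(2) at $t=0$ gives $m(Q_j\cap\{r\le\epsilon\})\lesssim\epsilon^\alpha\ee^{-\phi(x_j)}$. Hence
\[
\int_{Q_j}|h_0-a_j|^2\dd m\lesssim\epsilon^{-2}\Delta_j+\epsilon^\alpha e_j+\int_{Q_j\cap\{r\le\epsilon\}}h_0^2\dd m .
\]
We sum over $j$. Since $N\lesssim1$ on each $Q_j$, Proposition~\ref{pr:trapped} with $\eta\approx\epsilon$ bounds the sum of the last terms.
\end{proof}

\subsection{Control of the global average and conclusion}

Let $Y$ be the sum estimated in Proposition~\ref{pr:localavg}. Let $u$ be the convolution of $h_0$, for the Lebesgue measure, with a smooth probability density supported in the unit ball of phase space. If $B(z,1)\subset Q_j$, then $|u(z)-a_j|^2+|\nabla u(z)|^2\lesssim\int_{Q_j}|h_0-a_j|^2\dd z'$. Consequently
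\[
\int_{\{N\le2R\}}\big(|u-h_0|^2+|\nabla u|^2\big)\dd m\le C_RY .
\]
Set $\tilde u=(1-\theta(N/2R))u$. As $N$ is Lipschitz, the cut-off has gradient $\lesssim1/R$. Therefore
\[
\|h_0-\tilde u\|^2\le2\int_{\{N\ge R\}}h_0^2\dd m+C_RY,\qquad\|\nabla\tilde u\|^2\lesssim R^{-2}+C_RY .
\]
By \eqref{eq:P} and tensorisation with the Gaussian, $m$ satisfies a Poincar\'e inequality in $z$. Since $\avg{h_0}=0$,
\[
1\le\|h_0-\avg{\tilde u}\|^2\lesssim\|h_0-\tilde u\|^2+\|\nabla\tilde u\|^2\lesssim\int_{\{N\ge R\}}h_0^2\dd m+R^{-2}+C_RY ,
\]
where the implicit constants do not depend on $R$. We choose $R$ large by Proposition~\ref{pr:fast}, and then $\epsilon$ small in Proposition~\ref{pr:localavg}. This leaves $1\le\frac12+\err$, so $D$ is bounded below independently of $h$. Together with Section~\ref{s:nec}, this proves Theorems~\ref{th:bounded} and~\ref{th:FP}. \qed

\section{Application to concrete equations}\label{s:appl}

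\subsection{Proof of Corollary~\ref{cor:C2}}

The function $\sqrt\sigma$ is Lipschitz by the classical inequality $|\nabla\sigma|^2\le2\|\nabla^2\sigma\|_\infty\sigma$. Let $|\nabla^2\sigma|$ denote the operator norm, $\varpi$ the modulus of continuity of $\nabla^2\sigma$, and $\sigma^\rho(x)=\sup_{B(x,\rho)}\sigma$. By Taylor's formula,
\[
\big|\sigma(x+y)+\sigma(x-y)-2\sigma(x)-y\cdot\nabla^2\sigma(x)y\big|\le\varpi(|y|)|y|^2 .
\]
Since $\sigma\ge0$, this implies
\[
\sigma^\rho\le2\sigma+\big(|\nabla^2\sigma|+\varpi(\rho)\big)\rho^2,\qquad
|\nabla^2\sigma|\le2\rho^{-2}\sigma^\rho+\varpi(\rho).
\]
If \eqref{eq:tube} holds, the first inequality with $\rho=\eta/N(z)$ and $T\varpi(\eta)\le c/2$ gives \eqref{eq:C2}.

Conversely, for $\rho\le\eta/N(z)$ the second inequality gives $N(z)^2\sigma+|\nabla^2\sigma|\le3\rho^{-2}\sigma^\rho+\varpi(\eta)$. For $\eta$ small, \eqref{eq:C2} therefore implies \eqref{eq:tube} in this range of $\rho$. The range $\eta/N\le\rho\le1/N$ follows since $\sigma^\rho$ increases with $\rho$. \qed

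\subsection{The examples}

In all three examples, \eqref{eq:P} and \hyp{h:flow}--\hyp{h:inf} hold.

In Example~\ref{ex:torus}, a common zero of $\sigma$ and $\nabla^2\sigma$ gives a trajectory at rest which violates \eqref{eq:C2}. If there is no common zero, the integrand in \eqref{eq:C2} is bounded below.

In Example~\ref{ex:crit} with $p=2$, we have $\sigma^\rho\ge\rho^2$ everywhere for $\rho\le1$. For $p>2$, the trajectory $z=0$ violates \eqref{eq:tube} as $\rho\to0$.

In Example~\ref{ex:inf}, $N$ is conserved and $\sigma(X_t)\ge N^{-p}$, so \eqref{eq:tube} holds for $p\le2$. For $p>2$ it fails on large circular orbits, with $\rho=1/N$.

\subsection{Proof of Proposition~\ref{pr:counter}}

The trajectories are $x_1=A\cos(t+t_1)$, $x_2=B\cos(2t+t_2)$ with $A,B\ge0$. Let $n$ run over the large powers of $100$. The trajectory starting at rest from $(n,n)$ describes the arc
\[
\Gamma_n=\{x_2=2x_1^2/n-n,\ |x_1|\le n\},
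\]
which lies in the annulus $n/2\le|x|\le2n$. Let $\Gamma=\bigcup_n\Gamma_n$. Let $0\le\chi_n\le1$ be $1$-Lipschitz, equal to $1$ within distance $\sqrt n$ of the endpoints $(\pm n,n)$, and zero at distance more than $2\sqrt n$ from them. We define
\[
\sqrt\sigma=\min\big(1,(\operatorname{dist}(\cdot,\Gamma)-1)_+\big)+\sum_nn^{-7/8}\chi_n ,
\]
which is bounded and Lipschitz.

We check that $\int_0^{2\pi}\sigma(X_t)\dd t\gtrsim N^{-2}$, which implies \eqref{eq:tube}. If the trajectory reaches distance $2$ from $\Gamma$, the integral is $\gtrsim1/N$. Otherwise it stays within distance $2$ of a single $\Gamma_n$, so that $|x_2-2x_1^2/n+n|\lesssim1$ along it. Averaging over a period gives $A=n+O(1)$. The trajectory then spends a time $\gtrsim n^{-1/4}$ in $\{\chi_n=1\}$, and the integral is $\gtrsim n^{-2}\gtrsim N^{-2}$.

Now let $z_n=((n,n),0)$ and $u_0=f_\infty^{-1/2}\psi(\cdot-z_n)$, where $\psi$ is a fixed bump function. The flow is linear and periodic. So if the support of $\psi$ is small, $u_t=u_0\circ\Phi_{-t}$ is supported in $B(\Phi_t(z_n),1)$ for all $t$. We have $\|u_0\|\approx1$, $\avg{u_0}\to0$ and $f_\infty|\nabla_vu_t|^2\lesssim1+|v|^2$.

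On the support of $u_t$, the weight $\sigma$ vanishes except during a time $\lesssim n^{-1/4}$ per period. During that time $\sigma\le n^{-7/4}$ and $|v|^2\lesssim n^{3/2}$. For any $T\ge1$, the right-hand side of \eqref{eq:obs} is therefore $\lesssim Tn^{-1/2}$. Letting $n\to\infty$ shows that \eqref{eq:obs} fails for every $T$, so $\trel=\infty$. \qed

\end{document}
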